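\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\Ws}{\mathrm{W}}
\newcommand{\Ps}{\mathrm{P}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\tbl}{\tilde{\boldsymbol{\lambda}}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\Llc}{L_{\mathrm{LC}}}
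\newcommand{\Lush}{L_{\mathrm{USH}}}
\newcommand{\Lc}[1]{L_{\mathrm{C},#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}

\title[Wasserstein stable semigroups for diagonal hyperbolic systems]{A short
construction of Wasserstein stable semigroups for diagonal hyperbolic systems
with large monotonic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider one-dimensional, uniformly strictly hyperbolic diagonal systems
  whose characteristic fields are Lipschitz continuous and whose initial data
  are cumulative distribution functions. Jourdain and Reygner [J. Hyperbolic
  Differ. Equ., 2016] proved that a multitype sticky particle dynamics
  converges to a semigroup of weak solutions which is stable in every
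  Wasserstein distance. We give a short and elementary proof of their theorem.

  The dynamics is approximated by a Lipschitz continuous scheme. The derivative
  of the iterates of this scheme is dominated by an average of matrix products
  in which each pair of particles appears at most once. A single bound on these
  products gives the stability estimates of all orders, with a smaller
  constant, and shows that the particle approximations form a Cauchy sequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagonal systems}
Let $d\geq1$. We study the Cauchy problem
\begin{equation}\label{eq:syst}
  \forall\gamma\in\{1,\ldots,d\},\qquad
  \left\{\begin{aligned}
    &\partial_tu^\gamma+\lambda^\gamma(\bu)\,\partial_xu^\gamma=0,
      \qquad t\geq0,\quad x\in\R,\\
    &u^\gamma(0,\cdot)=u_0^\gamma,
  \end{aligned}\right.
\end{equation}
where $\bu=(u^1,\ldots,u^d)$ takes its values in $[0,1]^d$ and $u_0^\gamma$ is
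the cumulative distribution function (CDF) of a probability measure $m^\gamma$
on $\R$. Any nonconstant bounded monotonic data can be brought to this form by
an affine change of the unknowns, so the data are not small.

For general strictly hyperbolic systems, the existence theory of
Glimm~\cite{glimm} and the $\Ls^1$ stable semigroups of Bianchini and
Bressan~\cite{bb} require a small total variation. For~\eqref{eq:syst}, El Hajj
and Monneau~\cite{ehm1,ehm2} obtained continuous solutions with large data
under sign conditions on the derivatives of the fields. When $d=1$, Brenier and
Grenier~\cite{bg} approximated the entropy solution by sticky particles, and
Bolley, Brenier and Loeper~\cite{bbl} proved that the Wasserstein distances
between solutions do not increase. Jourdain and Reygner~\cite{jr} extended both
results to~\eqref{eq:syst}, with a stability constant in place of the
contraction, by means of their {\em Multitype Sticky Particle Dynamics} (MSPD).

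\subsection{Main results and outline of the article}
We give a new proof of their main result~\cite[Theorem~2.6.5]{jr}, under the
same assumptions. It is stated below as Theorem~\ref{theo:sg}. We use no result
of~\cite{jr} or of its sequel~\cite{jr2}.

The argument rests on two remarks. First, if a crossing between particles of
different types is smoothed over a distance proportional to the time step, one
obtains a Lipschitz continuous scheme in which a given pair of particles
interacts during at most one step. Second, sticking acts on infinitesimal
perturbations by averaging them over each cluster, and this is the mean of the
permutations of the cluster. Permuting particles which have the same type and
position only changes their labels. Sticking can thus be removed from the
linearised problem, and what remains is a product of symmetric matrices
controlled by Gronwall's lemma.

Section~\ref{s:main} contains the definitions, the statements, and an account
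of what is borrowed from earlier work. Section~\ref{s:mspd} expresses sticky
particles through a projection. The stability estimates are proved in
Section~\ref{s:stab} and the semigroup is constructed in Section~\ref{s:sg}.
Appendix~\ref{app:const} compares our constant with those of~\cite{jr}.

\subsection{Notations and conventions}
We write $\Ps(\R)$ for the set of probability measures on $\R$, and
$H(x):=\ind{x\geq0}$. The polyhedron $D_n$ is the set of vectors of $\R^n$ with
nondecreasing coordinates. Absolute values of vectors, and inequalities between
vectors, are understood coordinatewise.

\section{Main definitions and results}\label{s:main}

\subsection{Assumptions on the characteristic fields}
Let $\ul^\gamma$ and $\ol^\gamma$ be the infimum and the supremum of
$\lambda^\gamma$ on $[0,1]^d$. The following two assumptions are in force
throughout.
\begin{enumerate}[leftmargin=4em]
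  \item[(LC)] There is $\Llc\geq0$ such that
  $|\lambda^\gamma(\bu)-\lambda^\gamma(\bv)|\leq\Llc\sum_\beta|u^\beta-v^\beta|$
  for all $\gamma$ and all $\bu,\bv\in[0,1]^d$.
  \item[(USH)] There is $\Lush>0$ such that
  $\ul^\gamma-\ol^{\gamma+1}\geq\Lush$ for all $\gamma<d$.
\end{enumerate}
For $p\in[1,+\infty]$, let $\Lc{p}$ be the $\ell^p$ norm of the vector
$(\sup|\lambda^\gamma|)_{1\leq\gamma\leq d}$. We set $\theta:=\Llc/\Lush$ if
$d\geq2$, $\theta:=0$ if $d=1$, and
\begin{equation}\label{eq:K}
  E:=e^{\theta(d-1)},\qquad
  K:=(1+\theta d)\,E\exp\bigl(2\theta^2d(d-1)E\bigr),\qquad
  C:=\Lc{\infty}+\Lush.
\end{equation}

\subsection{The Multitype Sticky Particle Dynamics}\label{ss:def}
We recall the dynamics of~\cite[Section~3]{jr}. That it is well defined is
checked in Section~\ref{s:mspd}.

Consider first $n$ particles with positions $x\in D_n$ and prescribed
velocities $\ell\in\R^n$. A {\em block} is a set of consecutive indices, and
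its {\em velocity} is the mean of $\ell$ over it. A block is {\em stable} if
each of its initial segments is at least as fast as the block, or equivalently
if none of its final segments is faster than the block. In the {\em Sticky
Particle Dynamics} $\phi[\ell](x;t)$, the initial {\em clusters} are the
maximal stable blocks of particles with a common position. Each cluster moves
at its velocity, and clusters which meet at a positive time merge.

Now take $n$ particles of each {\em type} $\gamma\in\{1,\ldots,d\}$. The $k$-th
particle of type $\gamma$ is written $\gamma:k$, and particles are denoted by
the letters $a,b$. A configuration is a vector $\x=(x_a)=(x_k^\gamma)\in D_n^d$.
For two particles of different types, the {\em gap} is
\begin{equation*}
  g_{ab}(\x)=g_{ba}(\x):=x_a-x_b,\qquad
  \text{where $a$ is the one with the smaller type.}
\end{equation*}
The {\em rank} of $a=\gamma:k$ among the particles of type $\beta\neq\gamma$ is
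\begin{equation}\label{eq:rank}
  \omega_a^\beta(\x):=\begin{cases}
    \frac1n\sum_{b\text{ of type }\beta}H(g_{ab}(\x))&\text{if $\beta>\gamma$,}\\[1mm]
    1-\frac1n\sum_{b\text{ of type }\beta}H(g_{ab}(\x))&\text{if $\beta<\gamma$.}
  \end{cases}
\end{equation}
It is the proportion of the particles $b$ of type $\beta$ such that
$x_b\leq x_a$ in the first case, and $x_b<x_a$ in the second. The vector
$\tbl(\x)$ of prescribed velocities has coordinates
\begin{equation}\label{eq:vel}
  \tl_a(\x):=n\int_{(k-1)/n}^{k/n}
  \lambda^\gamma\bigl(\omega_a^1(\x),\ldots,\omega_a^{\gamma-1}(\x),v,
  \omega_a^{\gamma+1}(\x),\ldots,\omega_a^d(\x)\bigr)\,\dd v.
\end{equation}

\begin{defi}[MSPD]
  In the MSPD $(\Phi_n(\x;t))_{t\geq0}$, each type follows the Sticky Particle
  Dynamics with the velocities $\tbl(\x)$, until the first positive time at
  which two particles of different types meet. The dynamics is then restarted
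  from the current configuration. The times of these restarts are called
  {\em crossing times}.
\end{defi}

The {\em empirical distribution} $\mu[\x]$ gives mass $1/n$ to each of the $n$
paths $t\mapsto(\Phi_n(\x;t)_{\gamma:k})_{1\leq\gamma\leq d}$. It is a
probability measure on the space of continuous paths from $[0,+\infty)$ to
$\R^d$, with the topology of locally uniform convergence.

\subsection{Quantile functions and Wasserstein distances}
The quantile function of a probability measure with CDF $F$ is
$v\mapsto\inf\{x:F(x)\geq v\}$, and it maps the Lebesgue measure on $(0,1)$ to
that measure. In this way we identify $\Ps(\R)^d$ with the set $\Qs$ of vectors
$\X=(X^1,\ldots,X^d)$ of nondecreasing left continuous real functions on
$(0,1)$. For $p<+\infty$, let
\begin{equation*}
  \|\X\|_p:=\Bigl(\sum_{\gamma=1}^d\int_0^1|X^\gamma(v)|^p\,\dd v\Bigr)^{1/p},
  \qquad \|\X\|_\infty:=\max_\gamma\|X^\gamma\|_{\Ls^\infty(0,1)},
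\end{equation*}
and let $\rho(\X,\Y):=\|\arctan\X-\arctan\Y\|_1$. We use two classical facts.
\begin{itemize}
  \item The Wasserstein distance $\Ws_p\in[0,+\infty]$ between two probability
  measures on $\R$ is the $\Ls^p(0,1)$ distance between their quantile
  functions~\cite[Theorem~3.1.2]{rr}. Hence, if $\Ws_p^{(d)}(\bm,\bm')$ denotes
  the $\ell^p$ norm of $(\Ws_p(m^\gamma,m'^\gamma))_\gamma$, it equals
  $\|\X-\Y\|_p$, where $\X,\Y$ correspond to $\bm,\bm'$.
  \item Weak convergence is equivalent to the convergence of the quantile
  functions at every continuity point of the limit~\cite[Lemma~21.2]{vdv}. For
  monotonic functions this is the same as convergence in measure, that is,
  convergence for $\rho$.
\end{itemize}

A configuration $\x\in D_n^d$ is identified with the element of $\Qs$ whose
$\gamma$-th coordinate equals $x_k^\gamma$ on $((k-1)/n,k/n]$. Thus
$D_n^d\subset D_N^d$ when $n$ divides $N$: each particle is split into $N/n$
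copies. The {\em discretisation operator} $\chi_n:\Qs\to D_n^d$ of~\cite{jr} is
\begin{equation*}
  (\chi_n\X)_k^\gamma:=(n+1)\int_{(k-1/2)/(n+1)}^{(k+1/2)/(n+1)}X^\gamma(v)\,\dd v.
\end{equation*}

\subsection{Probabilistic solutions}
The notion of solution is that of~\cite[Definition~2.4.1]{jr}.

\begin{defi}[Probabilistic solution]\label{defi:sol}
  A measurable function $\bu:[0,+\infty)\times\R\to[0,1]^d$ is a probabilistic
  solution to~\eqref{eq:syst} if every $u^\gamma(t,\cdot)$ is a CDF and if, for
  all $\gamma$ and all compactly supported $\varphi$ on $[0,+\infty)\times\R$
  such that $\varphi$ and $\partial_t\varphi$ are continuous,
  \begin{equation}\label{eq:weak}
    \int_\R\varphi(0,x)u_0^\gamma(x)\,\dd x
    +\int_0^{\infty}\!\!\int_\R\partial_t\varphi\,u^\gamma\,\dd x\,\dd t
    =\int_0^{\infty}\!\!\int_\R\varphi\,\lambda^\gamma\{\bu\}\,\dd_xu^\gamma\,\dd t.
  \end{equation}
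  Here $\dd_xu^\gamma$ is the measure with CDF $u^\gamma(t,\cdot)$, and
  $\lambda^\gamma\{\bu\}(t,x)$ is the mean of
  \begin{equation*}
    v\mapsto\lambda^\gamma\bigl(u^1(t,x),\ldots,u^{\gamma-1}(t,x),v,
    u^{\gamma+1}(t,x),\ldots,u^d(t,x)\bigr)
  \end{equation*}
  on $[u^\gamma(t,x^-),u^\gamma(t,x)]$, or its value when this interval is a
  point.
\end{defi}

\subsection{Discrete stability estimates}
Our estimates on the MSPD allow the two systems to have different sizes. The
case $n=n'$ of~\eqref{eq:discr:p}, with the velocity bound~\eqref{eq:speed}
below, recovers~\cite[Theorem~2.5.2]{jr}.

\begin{theo}[Uniform estimates for the MSPD]\label{theo:discr}
  Let $\x\in D_n^d$, $\y\in D_{n'}^d$, $t\geq0$ and $p\in[1,+\infty]$. Set
  $\epsilon:=0$ if $n=n'$, and $\epsilon:=dK\Llc t\,(1/n+1/n')$ otherwise. Then
  \begin{align}
    \|\Phi_n(\x;t)-\Phi_{n'}(\y;t)\|_p&\leq K\|\x-\y\|_p+\epsilon,
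    \label{eq:discr:p}\\
    \rho\bigl(\Phi_n(\x;t),\Phi_{n'}(\y;t)\bigr)&\leq Ke^{Ct}\rho(\x,\y)+\epsilon.
    \label{eq:discr:rho}
  \end{align}
\end{theo}

\subsection{The stable semigroup}

\begin{theo}[Convergence of the MSPD to a stable semigroup]\label{theo:sg}
  Under Assumptions {\rm(LC)} and {\rm(USH)}, there are operators
  $(\bS_t)_{t\geq0}$ on $\Ps(\R)^d$ such that, for all
  $\bm,\bm'\in\Ps(\R)^d$, $s,t\geq0$ and $p\in[1,+\infty]$:
  \begin{enumerate}[label=(\roman*),ref=\roman*]
    \item\label{it:sg} $\bS_0\bm=\bm$ and $\bS_{s+t}\bm=\bS_s\bS_t\bm$;
    \item\label{it:stab} $\Ws_p^{(d)}(\bS_s\bm,\bS_t\bm')\leq
    K\,\Ws_p^{(d)}(\bm,\bm')+|t-s|\Lc{p}$.
  \end{enumerate}
  Let $u^\gamma(t,\cdot)$ and $X^\gamma(t,\cdot)$ be the CDF and the quantile
  function of the $\gamma$-th coordinate of $\bS_t\bm$. Then:
  \begin{enumerate}[label=(\roman*),ref=\roman*,start=3]
    \item\label{it:cv} $\mu[\chi_n\bm]$ converges weakly to the image of the
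    Lebesgue measure on $(0,1)$ by
    $v\mapsto(X^1(t,v),\ldots,X^d(t,v))_{t\geq0}$, and so does $\mu[\x(n)]$ for
    any $\x(n)\in D_n^d$ such that $\rho(\x(n),\bm)\to0$;
    \item\label{it:sol} $\bu$ is a probabilistic solution to~\eqref{eq:syst},
    with $u_0^\gamma$ the CDF of $m^\gamma$.
  \end{enumerate}
\end{theo}

In~\cite[Theorem~2.6.5]{jr}, assertion~\eqref{it:stab} is stated with explicit
constants $\cL_p$ and assertion~\eqref{it:cv} concerns $\chi_n\bm$ only. We
check in Appendix~\ref{app:const} that $K\leq\cL_p$ for all $p$, so
Theorem~\ref{theo:sg} contains that statement. By~\eqref{it:cv}, the two
semigroups are the same.

\subsection{Comparison with~\texorpdfstring{\cite{jr} and~\cite{jr2}}{earlier work}}
The proof in~\cite{jr} establishes stability for nearby configurations with the
same graph of collisions. To make it global, it shows that generic
configurations are dense, resolves multiple collisions, and perturbs the fields
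to make them nondegenerate. The semigroup is then extracted by compactness, and
identified by verifying the uniqueness conditions of~\cite{bb}. None of these
steps is needed here. In particular we do not revisit the conditions
of~\cite{bb}, which are not part of the statement.

Several ideas are nevertheless borrowed. Integrating a local estimate along a
path of initial data is the strategy of~\cite{jr}, and goes back
to~\cite{bc,bcp}. The double use of Gronwall's lemma in Lemma~\ref{lem:matrix}
is a simplified form of the $\Ls^\infty$--$\Ls^1$ argument
of~\cite[\S7.2.5]{jr}, and our permutations take the place of the random type
paths used there. Counting each approaching pair once is the principle of
Glimm's interaction potential~\cite{glimm}. Without the smoothing, our scheme
is the iterated typewise dynamics of~\cite{jr2}. We claim no novelty for the
splitting of particles, found in~\cite[Subsection~4.2]{jr}, nor for the order
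$t/n$ of the error. The latter is obtained in $\Ws_1$ in~\cite{jr2}, on the
basis of~\cite{jr}, together with convergence for more general discretisations
of measures with finite first moments. The projection formula for sticky
particles is known (see~\cite{bg,ns} and the references in~\cite{ns}), and the
telescoping in Lemma~\ref{lem:consist} is the usual error estimate for a stable
evolution~\cite{bressan}.

What we have not found in earlier work is the smoothing matched to the time
step, the removal of sticking by a relabelling of all the particles, the use of
symmetry to treat every $p$ with one constant, and the
estimate~\eqref{eq:discr:rho}, which handles measures without moments.

\section{Sticky particles and projection}\label{s:mspd}

\subsection{The Sticky Particle Dynamics}
Let $B,B'$ be stable blocks which overlap or are adjacent, with $B$ beginning
and ending to the left of $B'$, and with velocities $v,v'$. {\em If $v\geq v'$,
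then $B\cup B'$ is stable.} Indeed, its velocity $w$ lies in $[v',v]$, because
it is obtained from $B$ by adding a final segment of $B'$, and from $B'$ by
adding an initial segment of $B$. A proper initial segment of $B\cup B'$ either
lies in $B$, and has velocity at least $v\geq w$, or its complement is a final
segment of $B'$, with velocity at most $v'\leq w$.

If $B$ and $B'$ overlap then $v\geq v'$ automatically, since the velocity of
$B\cap B'$ is at most $v$ and at least $v'$. So the initial clusters form a
partition, and by maximality those which share a position separate at once.
Clusters which meet later have decreasing velocities from left to right, so all
clusters are stable at all times. At any time $t>0$, the clusters are therefore
the sets of particles with a common position, and they are the initial clusters
of the dynamics restarted at $t$. Hence $\phi[\ell]$ is a flow.

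Let $\Pi$ be the Euclidean projection from $\R^n$ onto $D_n$.

\begin{lem}[Properties of the projection]\label{lem:proj}
  Let $x\in D_n$ and $y,\ell\in\R^n$.
  \begin{enumerate}[label=(\roman*),ref=\roman*]
    \item\label{it:p:mean} On each of its level sets, $\Pi y$ equals the mean of
    $y$ over this set.
    \item\label{it:p:split} $\Pi$ commutes with repeating every coordinate a
    fixed number of times.
    \item\label{it:p:order} $\Pi$ is $1$-Lipschitz for the maximum norm, and the
    coordinates of $\Pi(x+\ell)-x$ lie between $\min\ell$ and $\max\ell$.
    \item\label{it:p:sticky} $\phi[\ell](x;t)=\Pi(x+t\ell)$ for all $t\geq0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $\xi\in D_n$, let $\Gamma_k:=\sum_{i\leq k}(y_i-\xi_i)$. By the
  Kuhn--Tucker conditions, $\xi=\Pi y$ if and only if
  \begin{equation}\label{eq:KT}
    \Gamma_k\geq0\text{ for all $k$},\qquad
    \Gamma_k=0\text{ if $k=n$ or $\xi_k<\xi_{k+1}$}.
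  \end{equation}
  This gives~\eqref{it:p:mean}. Repeating the coordinates replaces $\Gamma$ by a
  multiple of its linear interpolation, which gives~\eqref{it:p:split}.

  Assertion~\eqref{it:p:order} holds because $\Pi x=x$, $\Pi$ commutes with the
  addition of constants, and $\Pi$ preserves order. To see the last point, let
  $y\leq y'$ have projections $\xi,\xi'$ and suppose that $\xi_k>\xi'_k$. Let
  $i$ be the first index with $\xi_i=\xi_k$ and $j$ the last one with
  $\xi'_j=\xi'_k$. By~\eqref{eq:KT}, the mean of $y$ over $\{i,\ldots,j\}$ is at
  least $\xi_k$ and that of $y'$ is at most $\xi'_k$, a contradiction.

  For~\eqref{it:p:sticky}, take $y=x+t\ell$ and $\xi=\phi[\ell](x;t)$, so that
  $\Gamma_k(0)=0$. In $\dot\Gamma_k=\sum_{i\leq k}(\ell_i-\dot\xi_i)$, a whole
  cluster contributes zero, and an initial segment of a cluster contributes a
  nonnegative amount, by stability. Hence $\Gamma_k\geq0$. If $k=n$ or
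  $\xi_k(t)<\xi_{k+1}(t)$, then $k$ has been the last index of its cluster
  throughout $[0,t]$, so $\Gamma_k(t)=0$.
\end{proof}

\subsection{The MSPD}
From now on, $\Pi$ acts on $(\R^n)^d$ type by type. For $\x\in D_n^d$, let
$A(\x)$ be the matrix which replaces the coordinate $a$ of a vector by the mean
of its coordinates over the particles having the same type and the same
position as $a$ in $\x$. Lemma~\ref{lem:proj}\,\eqref{it:p:mean} reads
$\Pi\z=A(\Pi\z)\z$.

The velocity of a cluster of type $\gamma$ is a mean of values of
$\lambda^\gamma$. Thus, for $a$ of type $\gamma$ and $s\leq t$,
\begin{equation}\label{eq:speed}
  \ul^\gamma(t-s)\leq\Phi_n(\x;t)_a-\Phi_n(\x;s)_a\leq\ol^\gamma(t-s).
\end{equation}
By (USH), every gap increases at rate at least $\Lush$, so it vanishes at most
once. There are therefore at most $(nd)^2$ crossing times, and the MSPD is
defined for all $t$. The ranks are constant from one restart until the next, so
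$\Phi_n$ inherits the flow property from $\phi$. Writing $\y=\Phi_n(\x;t)$, we
also have
\begin{align}
  \Phi_n(\x;t+h)&=\Pi(\y+h\tbl(\y))
    &&\text{if $(t,t+h]$ contains no crossing time,}\label{eq:exact}\\
  \partial_t\Phi_n(\x;t)&=A(\y)\tbl(\y)
    &&\text{for all but finitely many $t$.}\label{eq:ode}
\end{align}

\section{Uniform stability estimates}\label{s:stab}

This section proves Theorem~\ref{theo:discr}.

\subsection{Products of interaction matrices}
An {\em interaction graph} is a set $G$ of unordered pairs of particles of
different types. We associate with it the symmetric matrix $M(G)$, with
nonnegative entries, defined by
\begin{equation*}
  (M(G)r)_a:=r_a+\frac{\theta}{n}\sum_{b:\{a,b\}\in G}(r_a+r_b).
\end{equation*}

\begin{lem}[Each pair interacts once]\label{lem:matrix}
  If the interaction graphs $G_0,\ldots,G_{J-1}$ are pairwise disjoint, then all
  the row sums and column sums of $M(G_{J-1})\cdots M(G_0)$ are at most $K$.
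\end{lem}

\begin{proof}
  Transposition only reverses the order of the factors, so it is enough to
  consider the row sums. These are the coordinates of $r_J$, where
  $r_0:=(1,\ldots,1)$ and $r_{j+1}:=M(G_j)r_j\geq r_j$. Let
  \begin{equation*}
    N_j:=1+\frac\theta n\sum_br_{j,b},
  \end{equation*}
  and let $\deg_j(a)$ be the number of pairs of $G_j$ which contain $a$. As the
  graphs are disjoint, $\sum_j\deg_j(a)\leq n(d-1)$, and each $b$ is paired with
  $a$ at most once. Iterating the recursion for the coordinate $a$ gives
  \begin{equation}\label{eq:gronwall}
    r_{j,a}\leq\prod_{i<j}\Bigl(1+\frac\theta n\deg_i(a)\Bigr)\cdot
    \Bigl(1+\frac\theta n\sum_{i<j}\ \sum_{b:\{a,b\}\in G_i}r_{i,b}\Bigr)
    \leq EN_j.
  \end{equation}
  Summing the recursion over $a$ and using~\eqref{eq:gronwall}, we get
  \begin{equation*}
    N_{j+1}-N_j=\frac{2\theta^2}{n^2}\sum_{\{a,b\}\in G_j}(r_{j,a}+r_{j,b})
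    \leq\frac{4\theta^2E\,|G_j|}{n^2}\,N_j.
  \end{equation*}
  Since $N_0=1+\theta d$ and $\sum_j|G_j|\leq n^2d(d-1)/2$, it follows that
  $N_J\leq(1+\theta d)\exp(2\theta^2d(d-1)E)$. By~\eqref{eq:gronwall} again,
  $r_{J,a}\leq K$.
\end{proof}

\subsection{A Lipschitz continuous scheme}
Fix $h>0$. Let $H_h$ be the continuous function which is affine on
$[-h\Lush,0]$ and equal to $H$ elsewhere. Define $\tbl_h(\x)$
by~\eqref{eq:rank} and~\eqref{eq:vel}, with $H_h$ in place of $H$, and let
\begin{equation*}
  T\x=T_{n,h}\x:=\Pi\bigl(\x+h\tbl_h(\x)\bigr).
\end{equation*}
The map $T:D_n^d\to D_n^d$ is Lipschitz continuous. By
Lemma~\ref{lem:proj}\,\eqref{it:p:order},
\begin{equation}\label{eq:speedT}
  h\ul^\gamma\leq(T\x)_a-x_a\leq h\ol^\gamma\qquad\text{for $a$ of type $\gamma$.}
\end{equation}
For any $\x\in(\R^n)^d$, ordered or not, we define the interaction graph
\begin{equation*}
  G(\x):=\bigl\{\{a,b\}\text{ of different types}:-h\Lush<g_{ab}(\x)<0\bigr\},
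\end{equation*}
and we write $M(\x):=M(G(\x))$.

\begin{prop}[Stability of the scheme]\label{prop:scheme}
  For all $\x,\y\in D_n^d$, $J\geq0$ and $p\in[1,+\infty]$,
  \begin{equation*}
    \|T^J\x-T^J\y\|_p\leq K\|\x-\y\|_p,\qquad
    \rho(T^J\x,T^J\y)\leq Ke^{CJh}\rho(\x,\y).
  \end{equation*}
\end{prop}

\begin{proof}
  For $s\in[0,1]$, let $\x_j(s):=T^j((1-s)\x+s\y)$ and
  $\z_j(s):=\x_j(s)+h\tbl_h(\x_j(s))$, so that $\x_{j+1}=\Pi\z_j$. These curves
  and the functions $H_h(g_{ab}(\x_j))$ are Lipschitz continuous in $s$, hence
  differentiable almost everywhere. Primes denote derivatives in $s$.

  \step{Step 1: differentiation.} If $\{a,b\}\notin G(\x_j(s))$, then
  $H_h(g_{ab}(\x_j))$ takes one of its extreme values $0$, $1$ at $s$, so its
  derivative vanishes. Otherwise this derivative is bounded in absolute value by
  $(|x'_{j,a}|+|x'_{j,b}|)/(h\Lush)$. By (LC), for almost all $s$,
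  \begin{equation*}
    |\z_j'|\leq M(\x_j)\,|\x_j'|.
  \end{equation*}
  Next, $\x_{j+1}=A(\x_{j+1})\z_j$, and the matrix $A(\x_{j+1})$ takes finitely
  many values. Two Lipschitz functions have the same derivative almost
  everywhere on the set where they coincide, so $\x'_{j+1}=A(\x_{j+1})\z_j'$
  almost everywhere. Therefore, for almost all $s$,
  \begin{equation}\label{eq:B}
    |\x_J'|\leq B\,|\y-\x|,\qquad
    B=B(s):=A(\x_J)M(\x_{J-1})\cdots A(\x_1)M(\x_0).
  \end{equation}

  \step{Step 2: the row and column sums of $B$ are at most $K$.} Fix $s$. The
  matrix $A(\x_j)$ is the mean of all the permutation matrices $P_j$ which
  preserve types and satisfy $P_j\x_j=\x_j$. Thus $B$ is a mean of products
  \begin{equation*}
    P_JM(\x_{J-1})\cdots P_1M(\x_0),
  \end{equation*}
  and it is enough to treat one of them. Let $R_0:=I$, $R_j:=P_j\cdots P_1$, and
  define the relabelled configurations $\bxi_j:=R_j^{-1}\x_j$. A gap depends
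  only on types and positions, so $R_j^{-1}M(\x_j)R_j=M(\bxi_j)$, and the
  product equals
  \begin{equation*}
    R_J\,M(\bxi_{J-1})\cdots M(\bxi_0).
  \end{equation*}
  Since $P_{j+1}$ fixes $\x_{j+1}$, we have
  $\bxi_{j+1}-\bxi_j=R_j^{-1}(\x_{j+1}-\x_j)$. The increments of the relabelled
  particles thus still obey the bounds~\eqref{eq:speedT}. By (USH), each gap
  $g_{ab}(\bxi_j)$ increases by at least $h\Lush$ at every step, so it lies in
  $(-h\Lush,0)$ for at most one $j$. The graphs $G(\bxi_j)$ are therefore
  pairwise disjoint, and Lemma~\ref{lem:matrix} applies.

  \step{Step 3: integration.} For $r\geq0$ and $p<+\infty$, H\"older's
  inequality and Step~2 give
  \begin{equation*}
    \sum_a(Br)_a^p\leq K^{p-1}\sum_{a,b}B_{ab}r_b^p\leq K^p\sum_br_b^p,
  \end{equation*}
  and clearly $\max Br\leq K\max r$. So $\|\x_J'\|_p\leq K\|\x-\y\|_p$ for all
  $p$, and integrating over $s$ proves the first estimate.

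  A nonzero entry of $M(\x_j)$ links particles within distance $h\Lush$ in
  $\x_j$, one step moves a particle by at most $h\Lc{\infty}$, and a nonzero
  entry of $A(\x_{j+1})$ links particles with the same position in $\x_{j+1}$.
  Hence $B_{ab}=0$ unless $|x_{J,a}-x_{0,b}|\leq CJh$. The derivative
  $w(x)=1/(1+x^2)$ of $\arctan$ satisfies $|(\log w)'|\leq1$, so
  $w(x_{J,a})B_{ab}\leq e^{CJh}w(x_{0,b})B_{ab}$. By~\eqref{eq:B} and the bound
  on the column sums,
  \begin{align*}
    \rho(T^J\x,T^J\y)&\leq\frac1n\int_0^1\sum_aw(x_{J,a})\,|x'_{J,a}|\,\dd s\\
    &\leq\frac{Ke^{CJh}}{n}\sum_b\int_0^1w\bigl((1-s)x_b+sy_b\bigr)|y_b-x_b|\,\dd s
    =Ke^{CJh}\rho(\x,\y).\qedhere
  \end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{theo:discr}}
It remains to compare the MSPD with the scheme, which may be run with more
particles.

\begin{lem}[Consistency]\label{lem:consist}
  Let $\x\in D_n^d$, $t>0$, and let $N$ be a multiple of $n$. Set $\eta:=0$ if
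  $N=n$, and $\eta:=\Llc/n$ otherwise. Then
  \begin{equation*}
    \limsup_{J\to+\infty}\bigl\|\Phi_n(\x;t)-(T_{N,t/J})^J\x\bigr\|_\infty\leq K\eta t.
  \end{equation*}
\end{lem}

\begin{proof}
  Let $h:=t/J$, $T:=T_{N,h}$ and $\y_j:=\Phi_n(\x;jh)$. By
  Proposition~\ref{prop:scheme},
  \begin{equation*}
    \|\y_J-T^J\y_0\|_\infty
    \leq\sum_{j<J}\|T^{J-j-1}\y_{j+1}-T^{J-j-1}T\y_j\|_\infty
    \leq K\sum_{j<J}\|\y_{j+1}-T\y_j\|_\infty.
  \end{equation*}
  At most $(nd)^2$ of the intervals $(jh,(j+1)h]$ contain a crossing time.
  By~\eqref{eq:speed} and~\eqref{eq:speedT}, each of them contributes at most
  $2h\Lc{\infty}$ to the last sum.

  For any other $j$, no gap of $\y_j$ lies in $(-h\Lush,0)$, since such a gap
  would vanish during the step. The ranks of a copy of the particle $a$ in the
  scheme are thus exactly the $\omega_a^\beta(\y_j)$. The velocity prescribed to
  this copy is then the mean of the integrand in~\eqref{eq:vel} over a
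  subinterval of length $1/N$, and by (LC) it differs from $\tl_a(\y_j)$ by at
  most $\eta$. By~\eqref{eq:exact} and assertions~\eqref{it:p:split}
  and~\eqref{it:p:order} of Lemma~\ref{lem:proj},
  $\|\y_{j+1}-T\y_j\|_\infty\leq h\eta$. The last sum is therefore at most
  $\eta t+2h\Lc{\infty}(nd)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:discr}]
  We may assume $t>0$. Let $N$ be the least common multiple of $n$ and $n'$.
  Apply Proposition~\ref{prop:scheme} to $\x,\y\in D_N^d$ with $h=t/J$, and let
  $J\to+\infty$. The result follows from Lemma~\ref{lem:consist} and the
  triangle inequality, because the distances $\|\cdot\|_p$ and $\rho$ are
  bounded by $d\|\cdot\|_\infty$.
\end{proof}

\section{Construction of the semigroup solution}\label{s:sg}

This section proves Theorem~\ref{theo:sg}.

\subsection{Construction and stability}
Let $\X_0\in\Qs$. Call a sequence $\x(n)\in D_n^d$ {\em approximating} if
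$\rho(\x(n),\X_0)\to0$. The sequence $\chi_n\X_0$ is approximating. Indeed, its
value at $v$ is a mean of values of $\X_0$ at points within distance $2/n$ of
$v$, so it converges at every continuity point of $\X_0$.

Let $\x(n)$ be approximating and $\X_n(t):=\Phi_n(\x(n);t)$.
By~\eqref{eq:discr:rho}, $\arctan\X_n(t)$ is a Cauchy sequence in
$\Ls^1(0,1)^d$, and its limit is the same for all approximating sequences. Since
$\|\X_n(t)-\x(n)\|_\infty\leq t\Lc{\infty}$, this limit avoids $\pm\pi/2$ almost
everywhere. It is also nondecreasing, so it equals $\arctan\X(t)$ for a unique
$\X(t)\in\Qs$. We define $\bS_t\X_0:=\X(t)$. Thus, for every approximating
sequence,
\begin{equation}\label{eq:limit}
  \Phi_n(\x(n);t)\to\bS_t\X_0\quad
  \text{for $\rho$, hence outside a countable subset of $(0,1)$.}
\end{equation}
Passing to the limit in~\eqref{eq:speed} and using left continuity, we obtain,
for all $v\in(0,1)$ and $s\leq t$,
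\begin{equation}\label{eq:speedX}
  \ul^\gamma(t-s)\leq X^\gamma(t,v)-X^\gamma(s,v)\leq\ol^\gamma(t-s).
\end{equation}

\begin{proof}[Proof of~\eqref{it:sg}]
  Clearly $\bS_0\X_0=\X_0$. The sequence $\X_n(t)$ is approximating for
  $\bS_t\X_0$. Apply~\eqref{eq:limit} to both sides of
  $\Phi_n(\x(n);s+t)=\Phi_n(\X_n(t);s)$.
\end{proof}

\begin{proof}[Proof of~\eqref{it:stab}]
  Let $\X_0,\Y_0\in\Qs$. The intervals in the definition of $\chi_n$ do not
  overlap, so Jensen's inequality gives
  $\|\chi_n\X_0-\chi_n\Y_0\|_p\leq(1+1/n)^{1/p}\|\X_0-\Y_0\|_p$. The norm
  $\|\cdot\|_p$ is lower semicontinuous for almost everywhere convergence.
  Hence~\eqref{eq:discr:p} and~\eqref{eq:limit} yield
  $\|\bS_s\X_0-\bS_s\Y_0\|_p\leq K\|\X_0-\Y_0\|_p$. Finally,
  $\|\bS_s\Y_0-\bS_t\Y_0\|_p\leq|t-s|\Lc{p}$ by~\eqref{eq:speedX}.
\end{proof}

\subsection{Convergence of the trajectories}

\begin{proof}[Proof of~\eqref{it:cv}]
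  For $v$ outside a countable set, \eqref{eq:limit} gives $\X_n(t,v)\to\X(t,v)$
  at all rational times $t$. By~\eqref{eq:speed} and~\eqref{eq:speedX}, these
  paths are uniformly Lipschitz continuous in $t$, so the convergence holds at
  all times, locally uniformly. Since $\mu[\x(n)]$ is the image of the Lebesgue
  measure by $v\mapsto\X_n(\cdot,v)$, dominated convergence concludes.
\end{proof}

\subsection{The limit is a probabilistic solution}

\begin{proof}[Proof of~\eqref{it:sol}]
  The function $\X$ is continuous in $t$ and monotonic in $v$, so it is
  measurable, and so is $u^\gamma(t,x)=\int_0^1\ind{X^\gamma(t,v)\leq x}\,\dd v$.
  Fix $\gamma$ and $\varphi$ as in Definition~\ref{defi:sol}, and let
  $\psi(t,x):=\int_x^{+\infty}\varphi(t,y)\,\dd y$.

  We integrate the time derivative of $\psi$ along the trajectory of each
  particle of type $\gamma$, and average over these particles. Since $\varphi$
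  takes the same value at particles with the same position, the matrix $A$
  in~\eqref{eq:ode} can be dropped from this average. With~\eqref{eq:vel}, we get
  \begin{multline}\label{eq:lagr}
    \int_0^1\psi(0,X_n^\gamma(0,v))\,\dd v
    +\int_0^\infty\!\!\int_0^1\partial_t\psi(t,X_n^\gamma(t,v))\,\dd v\,\dd t\\
    =\int_0^\infty\!\!\int_0^1\varphi(t,X_n^\gamma(t,v))\,
    \lambda^\gamma(\bomega_n(t,v))\,\dd v\,\dd t.
  \end{multline}
  Here $\omega_n^\gamma(t,v):=v$ and, for $\beta\neq\gamma$,
  \begin{equation*}
    \omega_n^\beta(t,v):=\int_0^1\ind{X_n^\beta(t,v')\leq X_n^\gamma(t,v)}\,\dd v',
  \end{equation*}
  with a strict inequality in the indicator if $\beta<\gamma$.

  By~\eqref{eq:speedX} and (USH), for all $v,v'$ and $\beta\neq\gamma$, the
  equality $X^\beta(t,v')=X^\gamma(t,v)$ holds for at most one $t$. The
  indicator therefore converges for almost all $(t,v,v')$, and
  $\omega_n^\beta(t,v)\to u^\beta(t,X^\gamma(t,v))$ for almost all $(t,v)$. By
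  dominated convergence, \eqref{eq:lagr} remains true with $X^\gamma$ in place
  of $X_n^\gamma$, and $u^\beta(t,X^\gamma(t,v))$ in place of
  $\omega_n^\beta(t,v)$ for $\beta\neq\gamma$.

  By Fubini's theorem, the left-hand side of this limit identity is that
  of~\eqref{eq:weak}. For the right-hand side, fix $t$. If $x$ is an atom of
  $\dd_xu^\gamma$, then $\{v:X^\gamma(t,v)=x\}$ is the interval from
  $u^\gamma(t,x^-)$ to $u^\gamma(t,x)$, up to its endpoints. If $X^\gamma(t,v)$
  is not an atom, then $v=u^\gamma(t,X^\gamma(t,v))$. The integral over $v$ thus
  equals
  \begin{equation*}
    \int_0^1\bigl(\varphi\,\lambda^\gamma\{\bu\}\bigr)(t,X^\gamma(t,v))\,\dd v
    =\int_\R\varphi\,\lambda^\gamma\{\bu\}\,\dd_xu^\gamma,
  \end{equation*}
  which proves~\eqref{eq:weak} and completes the proof of
  Theorem~\ref{theo:sg}.
\end{proof}

\appendix

\section{Comparison of the constants}\label{app:const}

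If $d=1$, the constants of~\cite[Subsection~2.5]{jr} are $\cL_p=1=K$. If
$d\geq2$, they are given, with $\Theta:=3\theta$, by
\begin{gather*}
  \cL_1=\bigl(1+4\Theta(d-1)e^{\Theta(d-1)}\bigr)
  \exp\bigl(2\Theta^2d(d-1)e^{\Theta(d-1)}\bigr),\\
  \cL_\infty=(1+\Theta d\cL_1)e^{\Theta(d-1)},\qquad
  \cL_p=\cL_1^{1/p}\cL_\infty^{1-1/p}.
\end{gather*}
Let $q:=2\theta^2d(d-1)E$, so that $K=(1+\theta d)Ee^q$. Applying the inequality
$e^x\leq1+xe^x$ with $x=\theta(d-1)$ and then with $x=q$, we get
\begin{align*}
  K&\leq\bigl(1+\theta(2d-1)E\bigr)e^q\leq\cL_1,\\
  K&\leq\Bigl(1+\theta d\bigl(1+2\theta(d-1)E\bigr)e^q\Bigr)E
  \leq(1+\theta d\cL_1)E\leq\cL_\infty.
\end{align*}
Hence $K\leq\cL_p$ for all $p\in[1,+\infty]$.

\end{document}
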